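# Reduction Modulo $p$ and Prime-order Automorphisms of Kirchberg Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Spielberg's lifting theorem: an automorphism of prime order $p$ of the $K$-theory of a UCT Kirchberg algebra, fixing the class of the unit if there is one, comes from an automorphism of the algebra of order $p$. The required presentation of modules over a cyclic group is obtained by linear algebra over $\mathbf F_p$. The algebra is then built from a mapping cone and an inductive limit. A short supplement extends the argument to finite groups with cyclic Sylow subgroups, which recovers a theorem of Katsura.

## Introduction

A *Kirchberg algebra* is a purely infinite, simple, separable, nuclear $C^*$-algebra. By the theorem of Kirchberg and Phillips ([15], [17]), those satisfying the universal coefficient theorem (UCT) are determined by their $K$-theory, and every automorphism of the invariant lifts to the algebra. The theorem says nothing about the order of a lift. It does show that, to find a lift of order $p$, it is enough to construct one such algebra with the prescribed $K$-theory and a suitable action of the cyclic group $C_p$.

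Benson, Kumjian and Phillips [2] did this for $p=2$ and unital algebras with $[1]=0$. They used a structure theorem for modules over $\mathbf ZC_2$ and the Cuntz–Pimsner algebras of [12]. Spielberg [18] treated all primes and all UCT Kirchberg algebras. His proof rests on the decomposition of lattices of infinite rank [4], on Levy's classification of the finitely generated $\mathbf ZC_p$-modules [13], and on a separately developed model for Kirchberg algebras built from graphs and their products. Katsura extended the result to finite groups with cyclic Sylow subgroups. His module theory [9] constructs a chain of exact sequences ending in a module that is projective by Rim's theorem [16]. In [10] he introduces algebras $\mathcal O_{A,B}$, for which nuclearity, pure infiniteness, simplicity and the $K$-theory must then be established.

The proof given here uses none of these results. Like Spielberg and Katsura, we first show that every module is the cokernel of an injective map of permutation modules. To do so we reduce the module of relations modulo $p$, where it decomposes by inspection, and lift the resulting formula for the identity map. The only fact about integral modules that we use is that subgroups of free abelian groups are free. The presentation is then realized by a mapping cone, and an inductive limit makes the cone simple without changing its $K$-theory. Besides basic $K$-theory and standard facts about pure infiniteness, this requires only the classification theorem and the $\mathcal O_2$-embedding theorem on which that theorem already depends.

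Several of the devices are borrowed. Lemma 1.4 is the usual coflasque resolution ([6], [9]; compare [18, Lemma 1.7]). Theorem 1.2 is known from [18] and [9], and from Endo and Miyata [7] in finite rank, so only its proof is offered as new. Summands of permutation lattices of finite rank were studied modulo $p$ by Cliff and Weiss [5]. Our averaging step is in the spirit of Higman's criterion and of Rim's theorem. The use of a mapping cone and the unitization by $\mathcal O_2$ come from [2], and the final passage to a corner from [18] and [10]. The inductive limit is an equivariant form of a construction that goes back to Kirchberg (see [17, Proposition 8.4.5] and [1]). For a more general replacement of actions by actions on Kirchberg algebras, proved with Toeplitz algebras, see Meyer [14, Section 2].

Section 1 contains the module theory. Section 2 contains the construction of the algebra and the lifting theorem, which is Corollary 2.4. We do not treat the further results of [18] on inclusions of algebras.

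## 1. Permutation presentations of modules

Let $\Gamma$ be a finite group. For a $\Gamma$-set $X$ we write $\mathbf ZX$ for the free abelian group with basis $\{\widehat x:x\in X\}$, with the action $g\widehat x=\widehat{gx}$. A $\Gamma$-module isomorphic to some $\mathbf ZX$ is a *permutation module*.

**Definition 1.1.** A *permutation presentation* of a $\Gamma$-module $M$ is an exact sequence of $\Gamma$-modules
$$0\to\mathbf ZY\to\mathbf ZX\to M\to0$$
in which every fixed element of $M$ is the image of $\widehat x$ for some fixed point $x\in X$. It is *countable* if $X$ and $Y$ are countable.

For a $\Gamma$-module $M$, let $\pi:\mathbf ZM\to M$ be the module map with $\pi(\widehat m)=m$, and let $N=\ker\pi$. As an abelian group, $N$ is free.

Until Theorem 1.6 we take $\Gamma=C_p$, with $p$ prime and generator $\alpha$. In the group ring $R=\mathbf ZC_p$ put
$$t=\alpha-1,\qquad s=1+\alpha+\cdots+\alpha^{p-1},$$
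so that $st=0$. We write $L^\alpha$ for the fixed elements of a module $L$. On $L^\alpha$ the element $s$ acts as multiplication by $p$.

**Theorem 1.2.** *The module $N$ is a direct summand of a permutation module $Q$, which is countable if $M$ is.*

Before proving this we deduce the form in which it will be used.

**Theorem 1.3.** *Every $C_p$-module $M$ has a permutation presentation, which is countable if $M$ is.*

*Proof.* We use Eilenberg's swindle. Write $Q=N\oplus N'$, and let $Q^\infty$ be the direct sum of a sequence of copies of $Q$. Then
$$N\oplus Q^\infty\cong N\oplus(N'\oplus N)\oplus(N'\oplus N)\oplus\cdots\cong Q^\infty .$$
So the first two terms of the exact sequence
$$0\to N\oplus Q^\infty\to\mathbf ZM\oplus Q^\infty\to M\to0$$
are permutation modules. A fixed element $m\in M$ is the image of the fixed basis element $\widehat m$. ∎

The proof of Theorem 1.2 requires two lemmas.

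**Lemma 1.4.** *The kernel of $s$ on $N$ is $tN$. In particular, $N/tN\cong sN$ is a free abelian group.*

*Proof.* Let $\xi\in N$ with $s\xi=0$. Then the coefficients of $\xi$ sum to zero along each orbit in $M$, so $\xi=t\eta$ for some $\eta\in\mathbf ZM$. The element $m=\pi(\eta)$ is fixed, because $tm=\pi(\xi)=0$. Hence $t\widehat m=0$, and $\xi=t(\eta-\widehat m)$ with $\eta-\widehat m\in N$. The reverse inclusion holds because $st=0$. ∎

Now let $V=N/pN$, a vector space over $\mathbf F_p$. Since $x^p-1=(x-1)^p$ in $\mathbf F_p[x]$, we have $t^p=0$ and $s=t^{p-1}$ on $V$.

**Lemma 1.5.**

1. *The reduction map $N^\alpha\to V^\alpha$ is surjective.*
2. *There are subspaces $U\subseteq V^\alpha$ and $W\subseteq V$ such that*
$$V=U\oplus W\oplus\alpha W\oplus\cdots\oplus\alpha^{p-1}W.$$

*Proof.* (1) Suppose that $x,y\in N$ and $tx=py$. Applying $s$ gives $sy=0$, so $y=tz$ for some $z\in N$ by Lemma 1.4. Then $x-pz$ is fixed and is congruent to $x$ modulo $pN$.

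(2) We first show that
$$V^\alpha\cap tV=sV.\tag{1.1}$$
By (1), an element of the left side is represented by some $a\in N^\alpha$ of the form $a=tx+py$ with $x,y\in N$. Applying $s$ gives $pa=psy$, so $a=sy$. The other inclusion follows from $s=t^{p-1}$ and $t^p=0$.

Choose $U$ with $V^\alpha=U\oplus sV$, and choose a subspace $W$ that $s$ maps bijectively onto $sV$. We must show that the module map
$$U\oplus(R\otimes_{\mathbf Z}W)\to V,\qquad (u,\,r\otimes w)\mapsto u+rw,$$
is bijective. The fixed elements of its domain form $U\oplus(s\otimes W)$, and this is mapped bijectively onto $V^\alpha$. So the kernel has no nonzero fixed element. Since $t$ is nilpotent, the kernel is zero.

For surjectivity we show, by induction on $j\le p$, that the image contains every $v$ with $t^jv=0$. We have just seen this for $j=1$. If $j\ge2$, then $t^{j-1}v\in V^\alpha\cap tV$, so by (1.1) there is $w\in W$ with $t^{j-1}v=t^{p-1}w$. Then $v-t^{p-j}w$ is killed by $t^{j-1}$, and the inductive hypothesis applies. ∎

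*Proof of Theorem 1.2.* Let $\bar\psi$ and $\bar\varphi$ be the projections of $V$ onto $U$ and $W$ given by Lemma 1.5(2). Then $\bar\psi$ vanishes on $tV$, and
$$\mathrm{id}_V=\bar\psi+\sum_{i=0}^{p-1}\alpha^i\bar\varphi\,\alpha^{-i}.$$
Since $N$ is free abelian, $\bar\varphi$ lifts to an additive map $\varphi:N\to N$. Since $N/tN$ is free abelian and $N^\alpha\to V^\alpha$ is surjective, $\bar\psi$ lifts to an additive map $\psi:N\to N^\alpha$ that vanishes on $tN$. Such a $\psi$ is a module map.

Now $\mathrm{id}_N-\psi-\sum_i\alpha^i\varphi\alpha^{-i}$ is a module map with values in $pN$. As $N$ is torsion free, it equals $p\chi$ for a module map $\chi:N\to N$. But $p\chi=\sum_i\alpha^i\chi\alpha^{-i}$. After replacing $\varphi$ by $\varphi+\chi$ we therefore have
$$\mathrm{id}_N=\psi+\sum_{i=0}^{p-1}\alpha^i\varphi\,\alpha^{-i}.\tag{1.2}$$

Let $Q=N^\alpha\oplus(R\otimes_{\mathbf Z}N)$, where $R$ acts on the first factor of the tensor product. This is a permutation module, because $N^\alpha$ and $N$ are free abelian groups, and it is countable if $M$ is. Define module maps $N\to Q$ and $Q\to N$ by
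$$x\mapsto\Bigl(\psi(x),\ \sum_i\alpha^i\otimes\varphi(\alpha^{-i}x)\Bigr),\qquad (a,\,r\otimes x)\mapsto a+rx.$$
By (1.2) their composition is the identity of $N$. ∎

This is all the algebra needed for automorphisms of prime order, and the reader may go directly to section 2. We finish the present section by showing that the same method gives the general existence theorem of [9].

**Theorem 1.6.** *Theorems 1.2 and 1.3 hold for every finite group $\Gamma$ whose Sylow subgroups are cyclic.*

*Proof.* The deduction of Theorem 1.3 is unchanged, so we prove Theorem 1.2. All modules constructed below are countable if $M$ is.

Suppose first that $\Gamma=\langle\alpha\rangle$ has order $n=p^k$. Put $t=\alpha-1$ and $V=N/pN$. For $d\mid n$ put $t_d=\alpha^d-1$ and $s_d=1+\alpha^d+\cdots+\alpha^{n-d}$; then $t_d=t^d$ on $V$. The proofs of Lemmas 1.4 and 1.5(1) apply to the group $\langle\alpha^d\rangle$. They show that the kernel of $s_d$ on $N$ is $t_dN$, that $N/t_dN$ is free abelian, and that each element of $V$ killed by $t_d$ lifts to an element of $N$ killed by $t_d$.

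Since $t^n=0$ on $V$, this space is a direct sum of Jordan blocks $\mathbf F_p[t]/(t^m)$ with $m\le n$. (This holds in any dimension; see [8, Theorem 6 and §12].) We claim that each $m$ is a power of $p$. Otherwise some block, generated by $v$, has $d<m<pd$ with $pd\mid n$. Lift $t^{m-1}v$ to a fixed element $a\in N$, and lift $t^{m-d-1}v$ to $x\in N$ with $t_{pd}x=0$. Then $a=t_dx+py$ for some $y\in N$. Put
$$c=1+\alpha+\cdots+\alpha^{d-1},\qquad h=1+\alpha^d+\cdots+\alpha^{(p-1)d}.$$
Since $ht_d=t_{pd}$, applying $h$ gives $pa=phy$, that is, $a=hy$. Hence $s_dty=s_{pd}hty=s_{pd}ta=0$, and so $ty=t_dz=tcz$ for some $z\in N$. Thus $y-cz$ is fixed, and $a=hcz+p(y-cz)$. On $V$ the element $hc$ acts as $t^{pd-1}$, so $t^{m-1}v\in t^{pd-1}V$. Projecting onto the block of $v$, which $t^{pd-1}$ annihilates, gives $t^{m-1}v=0$. This contradiction proves the claim.

Consequently $V\cong P/pP$ for a permutation module $P=\bigoplus_{d\mid n}\mathbf Z\Gamma/(t_d)\otimes_{\mathbf Z}L_d$, with each $L_d$ free abelian. The isomorphism $P/pP\to V$ lifts to a module map $\rho:P\to N$, because elements killed by $t_d$ lift. The $d$th component of its inverse has the form $v\mapsto\sum_{i=0}^{d-1}\alpha^i\otimes\lambda_d(\alpha^{-i}v)$ for an additive map $\lambda_d:V/t_dV\to L_d/pL_d$. Lifting each $\lambda_d$ to a map $N/t_dN\to L_d$, we get from the same formula a module map $\sigma:N\to P$. Then $\rho\sigma=1-p\chi$ for a module endomorphism $\chi$ of $N$, and
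$$\mathrm{id}_N=\rho\sigma\bigl(1+p\chi+\cdots+(p\chi)^{k-1}\bigr)+n\chi^k.$$
Multiplication by $n$ factors through $\mathbf Z\Gamma\otimes_{\mathbf Z}N$, by way of $x\mapsto\sum_g g\otimes g^{-1}x$. So $N$ is a summand of $P\oplus(\mathbf Z\Gamma\otimes_{\mathbf Z}N)$.

For general $\Gamma$ we use the transfer, as in [7]. For each Sylow subgroup $S$, the induced module $\mathbf Z\Gamma\otimes_{\mathbf ZS}N$ is a summand of a permutation module by the first part. Multiplication by $[\Gamma:S]$ on $N$ factors through it, by way of $x\mapsto\sum_{gS}g\otimes g^{-1}x$. These indices have greatest common divisor $1$, so $N$ is a summand of the direct sum of the induced modules. ∎

## 2. Inductive limits representing Kirchberg algebras

Let $\mathcal N$ be the class of separable nuclear $C^*$-algebras satisfying the UCT. It contains the separable commutative algebras and the Cuntz algebras $\mathcal O_2$ and $\mathcal O_\infty$. It is closed under extensions, tensor products, countable inductive limits and stable isomorphism ([3, §§22–23], [17, §2.4]).

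Fix a nonzero projection of class $0$ in $\mathcal O_\infty$, and let $\mathcal O$ be the corner that it defines. Then $\mathcal O$ is a unital UCT Kirchberg algebra with $K_0(\mathcal O)=\mathbf Z$ and $K_1(\mathcal O)=0$. It contains a unital copy of $\mathcal O_2$, which we fix, and each class in $K_0(\mathcal O)$ contains a projection [17, §§4.1–4.2]. For $n\in\mathbf Z$ choose a projection $q_n\in\mathcal O$ of class $n$, with $q_0=0$. We will use the following standard results.

- **(a)** $K_*(\mathcal O_2)=0$, and every separable nuclear $C^*$-algebra embeds in $\mathcal O_2$ [11].
- **(b)** If $B$ is simple, then $B\otimes\mathcal O$ is simple and purely infinite [17, Theorem 4.1.10].
- **(c)** Let $A$ and $B$ be UCT Kirchberg algebras, both unital or both non-unital. Every graded isomorphism $K_*(A)\to K_*(B)$, taking $[1_A]$ to $[1_B]$ in the unital case, is induced by an isomorphism $A\to B$. (See [15] and [17, Theorem 8.4.1]; a non-unital Kirchberg algebra is stable [17, Proposition 4.1.3].)

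Let $\Gamma$ be any finite group. A *$\Gamma$-algebra* is an algebra in $\mathcal N$ with an action of $\Gamma$. We let $\Gamma$ act trivially on $\mathcal O$ and on the algebra $\mathcal K$ of compact operators, and diagonally on tensor products. We write $SB=C_0((0,1),B)$, and $B^\Gamma$ for the fixed-point algebra. An element of $K_i(B)$ is *strongly invariant* if it lies in the image of $K_i(B^\Gamma)$. Equivariant homomorphisms and the suspension isomorphisms preserve this property.

For a countable $\Gamma$-set $Y$, adjoin a fixed point $*$, and let $\mathcal K_Y$ be the algebra of compact operators on $\ell^2(Y\sqcup\{*\})$. The group permutes its diagonal rank-one projections by $ge_y=e_{gy}$. For a $\Gamma$-algebra $B$ put
$$B[Y]=B\otimes\mathcal K_Y\otimes\mathcal O,\qquad j:B\to B[Y],\quad j(b)=b\otimes e_*\otimes q_1.$$
The map $j$ is injective and equivariant. By stability and the Künneth formula it induces an isomorphism on $K$-theory.

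**Theorem 2.1.** *Let $M$ be a $\Gamma$-module with a countable permutation presentation. There is a $\Gamma$-algebra $E$ such that $K_0(E)=0$, $K_1(E)\cong M$ as $\Gamma$-modules, and every fixed element of $K_1(E)$ is strongly invariant.*

*Proof.* Let $d:\mathbf ZY\to\mathbf ZX$ be the injective map of the presentation, and write $d(\widehat y)=\sum_xd_{y,x}\widehat x$. Put $F=c_0(X)[Y]$, and define $\varphi:c_0(Y)\to F$ on the minimal projections by
$$\varphi(\delta_y)=\sum_{x\in X}\delta_x\otimes e_y\otimes q_{d_{y,x}}.$$
These finite sums are mutually orthogonal projections, so $\varphi$ is a $*$-homomorphism. It is equivariant because $d_{gy,gx}=d_{y,x}$. Both algebras have trivial $K_1$. Identify $K_0(c_0(Y))$ with $\mathbf ZY$ and, using $j$, identify $K_0(F)$ with $\mathbf ZX$. Then $\varphi_*=d$.

Let $E$ be the mapping cone
$$E=\{(b,f)\in c_0(Y)\oplus C_0((0,1],F):f(1)=\varphi(b)\}.$$
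The equivariant extension $0\to SF\to E\to c_0(Y)\to0$ shows that $E$ is a $\Gamma$-algebra. Its six-term sequence reduces to the exact sequence of $\Gamma$-modules
$$0\to K_0(E)\to\mathbf ZY\xrightarrow{\ \pm d\ }\mathbf ZX\to K_1(E)\to0.$$
Hence $K_0(E)=0$ and $K_1(E)\cong M$.

A fixed element of $M$ is the image of $\widehat x$ for a fixed point $x\in X$. The class $\widehat x\in K_0(F)\cong K_1(SF)$ is represented by the invariant projection $j(\delta_x)$. It is therefore strongly invariant, and so is its image in $K_1(E)$. ∎

**Theorem 2.2.** *Let $D$ be a $\Gamma$-algebra. There are a stable UCT Kirchberg algebra $B$ with an action of $\Gamma$, and an equivariant graded isomorphism $K_*(D)\to K_*(B)$, that takes each strongly invariant element of $K_0(D)$ to the class of a nonzero invariant projection in $B$.*

*Proof.* Let $D^+$ be $D$ with a new unit adjoined, and put
$$B_0=D\otimes\mathcal O+1\otimes\mathcal O_2\subseteq D^+\otimes\mathcal O.$$
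This is an extension of $\mathcal O_2$ by $D\otimes\mathcal O$, and is a unital $\Gamma$-algebra. Since $K_*(\mathcal O_2)=0$, the equivariant map $D\to B_0$, $a\mapsto a\otimes q_1$, induces an isomorphism on $K$-theory.

Define unital $\Gamma$-algebras recursively by $B_{n+1}=B_n[\Gamma]$, where $\Gamma$ acts on itself by left translation. By (a), choose embeddings $\iota_n:B_n\to\mathcal O_2\subseteq\mathcal O$, with no condition of equivariance. Define $\varphi_n:B_n\to B_{n+1}$ by
$$\varphi_n(b)=j(b)+\sum_{g\in\Gamma}1\otimes e_g\otimes\iota_n(g^{-1}b).\tag{2.1}$$
The summands are $*$-homomorphisms with mutually orthogonal ranges, so $\varphi_n$ is an injective $*$-homomorphism. It has three further properties.

1. *It is equivariant.* Applying $h\in\Gamma$ to the sum in (2.1) gives $\sum_g1\otimes e_{hg}\otimes\iota_n(g^{-1}b)$, which equals $\sum_g1\otimes e_g\otimes\iota_n(g^{-1}hb)$.
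2. *It induces an isomorphism on $K$-theory.* Each summand other than $j$ factors through $\mathcal O_2$, so $(\varphi_n)_*=j_*$.
3. *If $b\ne0$, then $\varphi_n(b)$ generates $B_{n+1}$ as an ideal.* The product of $\varphi_n(b)$ with $1\otimes e_g\otimes1$ is a nonzero element of $1\otimes\mathcal K_\Gamma\otimes\mathcal O$. This subalgebra is simple and contains the unit of $B_{n+1}$.

Let $B_\infty=\varinjlim(B_n,\varphi_n)$. By (1) it is a $\Gamma$-algebra, and by (2) the map $B_0\to B_\infty$ induces an isomorphism on $K$-theory. A nonzero closed ideal of $B_\infty$ meets $B_n$ nontrivially for all large $n$. By (3) it contains $B_{n+1}$ for all such $n$. Thus $B_\infty$ is simple, and by (b)
$$B=B_\infty\otimes\mathcal K\otimes\mathcal O$$
is a stable UCT Kirchberg algebra. Map $B_\infty$ into $B$ by $b\mapsto b\otimes e\otimes q_1$, where $e$ is a rank-one projection. The composition $D\to B_0\to B_\infty\to B$ is equivariant and induces the required isomorphism.

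Finally, let $u\in K_0(D)$ be strongly invariant. Its image in $K_0(B_0)$ comes from the unital algebra $B_0^\Gamma$. It can therefore be written as $[r]-[r']$, with $r$ and $r'$ nonzero orthogonal projections in $B_0^\Gamma\otimes\mathcal K$. Regard these as elements of $B_\infty\otimes\mathcal K$. Then
$$f=r\otimes q_1+r'\otimes q_{-1}$$
is a nonzero invariant projection in $B$. Its class is $[r\otimes q_1]-[r'\otimes q_1]$, which is the image of $u$. ∎

**Theorem 2.3.** *Let $A$ be a UCT Kirchberg algebra. Let a finite group $\Gamma$ act on $K_0(A)$ and $K_1(A)$, fixing $[1_A]$ if $A$ is unital. If both modules have countable permutation presentations, then the action is induced by an action of $\Gamma$ on $A$.*

*Proof.* Let $E_i$ be the algebra that Theorem 2.1 gives for the module $K_i(A)$, and put $D=SE_0\oplus E_1$. Then $K_*(D)\cong K_*(A)$ equivariantly, and every fixed element of $K_0(D)$ is strongly invariant. Theorem 2.2 gives a stable UCT Kirchberg algebra $B$ with an action of $\Gamma$, and an equivariant isomorphism $\kappa:K_*(A)\to K_*(B)$.

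If $A$ is unital, then $\kappa([1_A])=[f]$ for a nonzero invariant projection $f\in B$. In this case we replace $B$ by the invariant full corner $fBf$. This is a unital UCT Kirchberg algebra with the same $K$-groups as $\Gamma$-modules, and its unit has class $\kappa([1_A])$.

In either case, (c) gives an isomorphism $\Phi:A\to B$ with $\Phi_*=\kappa$. Transport the action from $B$ to $A$ along $\Phi$. Since $\kappa$ is equivariant, the transported action induces the given one on $K_*(A)$. ∎

**Corollary 2.4** (Spielberg [18]). *Let $A$ be a UCT Kirchberg algebra, and let $\alpha$ be a graded automorphism of $K_*(A)$ of prime order $p$. If $A$ is unital, assume that $\alpha$ fixes $[1_A]$. Then $A$ has an automorphism $\theta$ of order $p$ with $\theta_*=\alpha$.*

*Proof.* The groups $K_i(A)$ are countable $C_p$-modules. Theorems 1.3 and 2.3 give an automorphism $\theta$ with $\theta^p=\mathrm{id}$ and $\theta_*=\alpha$. Since $\alpha\ne\mathrm{id}$, the order of $\theta$ is exactly $p$. ∎

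Theorem 2.3 has two other immediate consequences. First, let $\alpha_i$ be an automorphism of $K_i(A)$ of prime order $p_i$ for $i=0,1$, with $\alpha_0$ fixing $[1_A]$ in the unital case. The presentations given by Theorem 1.3 are also permutation presentations over $C_{p_0}\times C_{p_1}$. Hence $(\alpha_0,\mathrm{id})$ and $(\mathrm{id},\alpha_1)$ lift to commuting automorphisms of orders $p_0$ and $p_1$, as noted in [18].

Second, using Theorem 1.6 in place of Theorem 1.3 gives the main theorem of Katsura [10]: every action on $K_*(A)$ of a finite group with cyclic Sylow subgroups, fixing $[1_A]$ in the unital case, lifts to $A$.

## References

[1] S. Barlak and G. Szabó, Rokhlin actions of finite groups on UHF-absorbing $C^*$-algebras, *Trans. Amer. Math. Soc.* **369** (2017), 833–859.

[2] D. J. Benson, A. Kumjian and N. C. Phillips, Symmetries of Kirchberg algebras, *Canad. Math. Bull.* **46** (2003), 509–528.

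[3] B. Blackadar, *$K$-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[4] M. C. R. Butler, J. M. Campbell and L. G. Kovács, On infinite rank integral representations of groups and orders of finite lattice type, *Arch. Math.* **83** (2004), 297–308.

[5] G. Cliff and A. Weiss, Summands of permutation lattices for finite groups, *Proc. Amer. Math. Soc.* **110** (1990), 17–20.

[6] J.-L. Colliot-Thélène and J.-J. Sansuc, La $R$-équivalence sur les tores, *Ann. Sci. École Norm. Sup.* (4) **10** (1977), 175–229.

[7] S. Endo and T. Miyata, On a classification of the function fields of algebraic tori, *Nagoya Math. J.* **56** (1975), 85–104.

[8] I. Kaplansky, *Infinite Abelian Groups*, revised ed., University of Michigan Press, 1969.

[9] T. Katsura, Permutation presentations of modules over finite groups, *J. Algebra* **319** (2008), 3653–3665; arXiv:math/0608091.

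[10] T. Katsura, A construction of actions on Kirchberg algebras which induce given actions on their $K$-groups, *J. Reine Angew. Math.* **617** (2008), 27–65; arXiv:math/0608093.

[11] E. Kirchberg and N. C. Phillips, Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal O_2$, *J. Reine Angew. Math.* **525** (2000), 17–53.

[12] A. Kumjian, On certain Cuntz–Pimsner algebras, *Pacific J. Math.* **217** (2004), 275–289.

[13] L. Levy, Mixed modules over $\mathbf ZG$, $G$ cyclic of prime order, and over related Dedekind pullbacks, *J. Algebra* **71** (1981), 62–114.

[14] R. Meyer, On the classification of group actions on $C^*$-algebras up to equivariant $KK$-equivalence, *Ann. K-Theory* **6** (2021), 157–238; arXiv:1906.11163.

[15] N. C. Phillips, A classification theorem for nuclear purely infinite simple $C^*$-algebras, *Doc. Math.* **5** (2000), 49–114.

[16] D. S. Rim, Modules over finite groups, *Ann. of Math.* **69** (1959), 700–712.

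[17] M. Rørdam, Classification of nuclear, simple $C^*$-algebras, in *Encyclopaedia of Mathematical Sciences* **126**, Springer, 2002.

[18] J. Spielberg, Non-cyclotomic presentations of modules and prime-order automorphisms of Kirchberg algebras, *J. Reine Angew. Math.* **613** (2007), 211–230; arXiv:math/0504287.
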